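\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of the multilevel edge limit\\ for spiked corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

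\begin{document}
\maketitle

\begin{abstract}
Landon and Stojimirovic proved that, for every $\beta>0$, the edge of the Gaussian corners process with finitely many critical spikes converges to an interlacing system built on the Airy$_\beta$ point process. We give a short proof of their theorem, including the existence of the limit. The only random matrix result we quote is the convergence of the bottom level. In place of rigidity estimates we use a first moment bound on a counting function, which we derive from one integration by parts.
\end{abstract}

\section{Introduction}

Take a Gaussian orthogonal, unitary or symplectic matrix of size $N+K$ whose off-diagonal entries have mean square one. For $1\le i\le K$, add $N^{1/2}+\alpha_iN^{1/6}$ to the diagonal entry in position $N+i$. When $K$ and the real numbers $\alpha_i$ stay fixed as $N\to\infty$, these spikes lie in the critical window of the transition discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP}. The edge limit of the spectrum was identified in \cite{Peche} for $\beta=2$, and by Bloemendal and Vir\'ag \cite{BV1,BV2} for all three symmetry classes.

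One can also follow the top left corners of sizes $N,\dots,N+K$ together. Their joint edge limit was found by Bao and Wang \cite{BW} for $\beta=2$, and by Landon and Stojimirovic \cite{LS} for every $\beta>0$. The purpose of this paper is to give a simpler proof of the theorem of \cite{LS}.

The difficulty is already visible when $K=1$. Write the eigenvalues $\lambda_1>\dots>\lambda_N$ of the smaller corner in the edge coordinates
\begin{equation}\label{eq:scale}
x_j=N^{1/6}(2N^{1/2}-\lambda_j).
\end{equation}
By the Schur complement formula, the eigenvalues of the larger corner are, in the same coordinates, the solutions of $F_N(E)=\alpha_1$, where
\begin{equation}\label{eq:FN}
F_N(E)=\sum_{j}\frac{z_j}{E-x_j}+N^{1/3}-EN^{-1/3}-gN^{-1/6}.
\end{equation}
Here the $z_j$ are independent Gamma variables and $g$ is Gaussian. Each $x_j$ converges in law, but this does not determine the limit of $F_N$. The sum is of order $N^{1/3}$, and one must show that the distant particles cancel the term $N^{1/3}$ with no unexpected constant left over. We will see that it suffices to know the number of particles in $[-L,L]$, which is of order $L^{3/2}$, up to a mean error of order $L^{3/4}$.

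\subsection{Statement of main result}

\subsubsection{Definition of processes}\label{sec:def}

The following definitions are those of \cite{LS}. Fix $\beta>0$. Let $\lambda_1>\dots>\lambda_N$ be the Gaussian $\beta$-ensemble, with density proportional to
\begin{equation}\label{eq:density}
p(\lambda)=\prod_{j<k}|\lambda_j-\lambda_k|^\beta\exp\Big(-\frac\beta4\sum_j\lambda_j^2\Big),
\end{equation}
and let $\bx^{(0)}_N$ be its image under \eqref{eq:scale}. We quote one result about this ensemble, due to Ram\'irez, Rider and Vir\'ag \cite[Theorem 1.1]{RRV}; see also \cite[Section 2]{BV1}. As $N\to\infty$, $\bx_N^{(0)}$ converges in finite dimensional distributions to the Airy$_\beta$ point process $\mfa^{(0)}$, a random sequence that is almost surely strictly increasing and tends to $+\infty$.

Given $\bx=(x_1<\dots<x_n)$, $\bz\in(0,\infty)^\nn$ and $g\in\rr$, the function \eqref{eq:FN} decreases strictly from $+\infty$ to $-\infty$ on each component of $\rr\setminus\bx$. So $F_N(E)=\alpha$ has $n+1$ solutions $y_1<x_1<y_2<\dots<x_n<y_{n+1}$. We denote this list by $\Phi_N(\bx,\bz,g,\alpha)$.

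For an infinite sequence $\mfa=(\mfa_1<\mfa_2<\cdots)$, set $\mfa_0=-\infty$ and
\begin{equation}\label{eq:F}
F(E)=\lim_{n\to\infty}\bigg(\sum_{j=1}^n\frac{z_j}{E-\mfa_j}+\int_0^{(3\pi n/2)^{2/3}}\frac{\dd x}{\pi\sqrt x}\bigg).
\end{equation}
The pair $(\mfa,\bz)$ is \emph{admissible} if this limit exists for all $E\in\rr\setminus\mfa$ and if, on each interval $(\mfa_{j-1},\mfa_j)$, the function $F$ is continuous and decreases strictly from $+\infty$ to $-\infty$. In that case $\Phi(\mfa,\bz,\alpha)$ denotes the list $\mfb_1<\mfa_1<\mfb_2<\cdots$ of solutions of $F(E)=\alpha$.

Now let $z^{(i)}_j$, for $i,j\ge1$, have density proportional to $x^{\beta/2-1}\e^{-\beta x/2}$ on $(0,\infty)$. They have mean $1$ and variance $2/\beta$. Let $g_i$ be centered Gaussians of variance $2/\beta$. All of these variables are independent of one another and of the bottom level. For $\alpha_1,\alpha_2,\ldots\in\rr$ define
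\begin{equation}\label{eq:levels}
\bx_N^{(i)}=\Phi_N\big(\bx_N^{(i-1)},\bz^{(i)},g_i,\alpha_i\big),\qquad
\mfa^{(i)}=\Phi\big(\mfa^{(i-1)},\bz^{(i)},\alpha_i\big).
\end{equation}
For $\beta=1,2,4$, the $\bx_N^{(i)}$ have the joint law of the rescaled spectra of the corners described above.

\subsubsection{Main result and method}

We prove the following two statements, which are Proposition 1.1 and Theorem 1.2 of \cite{LS}.

\begin{prop}\label{prop:exist}
Almost surely, $(\mfa^{(i-1)},\bz^{(i)})$ is admissible for every $i\ge1$. In particular, every level $\mfa^{(i)}$ is well defined.
\end{prop}

\begin{thm}\label{thm:main}
Let $\beta>0$, $K\ge1$ and $\alpha_1,\dots,\alpha_K\in\rr$. As $N\to\infty$, the family $(\bx_N^{(i)})_{i=0}^K$ converges to $(\mfa^{(i)})_{i=0}^K$ in finite dimensional distributions.
\end{thm}

Both are proved in Section \ref{sec:proof}. The argument has a deterministic part and a probabilistic part.

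The deterministic part rests on the fact that the two counterterms, $N^{1/3}$ in \eqref{eq:FN} and the integral in \eqref{eq:F}, have the same form $\int_0^\infty\sigma(L)L^{-2}\dd L$. In each case $\sigma$ approximates the counting function of the particles, weighted by the $z_j$. A single lemma therefore gives both the limit $n\to\infty$ in \eqref{eq:F} and the limit $N\to\infty$ in \eqref{eq:FN}. Convergence of the roots, including the lowest one, then follows from monotonicity.

The probabilistic part is the counting bound with error $L^{3/4}$. It holds for all $N\ge1$ and $L\ge1$, so there is no need to treat different parts of the spectrum separately. It survives interlacing, and the random weights add an error of the same order.

\subsection{Relation to other work}

The proof in \cite{LS} first establishes near-optimal bounds on all moments of the individual particles. For this it uses the optimal local law of Bourgade, Mody and Pain \cite{BMP} and the Helffer--Sj\"ostrand formula. It also uses the rigidity theorem of \cite{BEY} and large deviation bounds for the weights. It then compares the roots with those of three auxiliary equations, with tightness arguments for their lowest roots. None of these steps is needed here, and we do not recover the moment bounds, which are of independent interest. We do keep from \cite{LS} the use of interlacing to carry an estimate from one level to the next.

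The function \eqref{eq:F} over the Airy process is the Airy--Green function of Bykhovskaya, Gorin and Sodin \cite{BGS}. They obtain the rank one critical limit by proving convergence of random meromorphic functions and then passing to the roots, with a local law as input. Bao, Wang and Zhu \cite{BWZ} extend this to finite rank for $\beta=1,2$ and to rank one for all $\beta$, using \cite{BV1,BV2}. We also prove convergence of the functions first, though only pointwise on the real line. The idea of controlling such functions through the discrepancy of a counting function appears in work of Aizenman and Warzel \cite{AW}, and in the bulk analogue of Theorem \ref{thm:main} due to Najnudel and Vir\'ag \cite{NV}.

Lemma \ref{lem:loop} below is a weak form of the local law of \cite{BMP}. Like that result, and its recent versions in \cite{BH,BSZ}, it comes from the loop equations, which were brought into the subject by Johansson \cite{Joh}. In \cite{BMP} the equation is tested against powers of a quadratic expression in the Stieltjes transform, and a stability analysis follows. We test it once, against the conjugate of the error, and take imaginary parts. The same factorization of the quadratic, and the better behavior of the imaginary part outside the spectrum, are familiar for Wigner matrices \cite{GT,CMS}. Our passage from this lemma to the counting function, by averaging over a semicircle and differencing, is a variant of classical Tauberian arguments such as Pleijel's \cite{Pleijel}.

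\section{Preliminaries}

Under \eqref{eq:scale}, the semicircle density $\frac1{2\pi}\sqrt{4N-\lambda^2}$ of total mass $N$ becomes
\[
\rho_N(x)=\frac1\pi\sqrt{x\Big(1-\frac{x}{4N^{2/3}}\Big)}\;\one_{\{0\le x\le4N^{2/3}\}}\le\frac{\sqrt{|x|}}{\pi}.
\]
For $L\ge0$ put
\[
\nu_N(L)=\int_0^L\rho_N(x)\dd x,\qquad \nu_\infty(L)=\int_0^L\frac{\sqrt x}{\pi}\dd x=\frac{2}{3\pi}L^{3/2}.
\]
Then $\nu_N\le\nu_\infty$, and $\nu_N\to\nu_\infty$ pointwise. Fubini's theorem expresses the two counterterms through these functions:
\begin{align}
\int_0^\infty\frac{\nu_N(L)}{L^2}\dd L&=\int_0^\infty\frac{\rho_N(x)}{x}\dd x=\frac{2N^{1/3}}{\pi}\int_0^1\sqrt{\frac{1-t}{t}}\dd t=N^{1/3},\label{eq:ct1}\\
\int_0^\infty\frac{\min\{\nu_\infty(L),t\}}{L^2}\dd L&=\int_0^{(3\pi t/2)^{2/3}}\frac{\dd x}{\pi\sqrt x}=\Big(\frac{12t}{\pi^2}\Big)^{1/3},\qquad t>0.\label{eq:ct2}
\end{align}

A \emph{configuration} is a strictly increasing real sequence that either is finite or tends to $+\infty$. For a configuration $\bx$ and weights $\bz\in(0,\infty)^\nn$, define
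\[
\N(L;\bx)=\#\{j:|x_j|\le L\},\qquad M(L;\bx,\bz)=\sum_{j:\,|x_j|\le L}z_j .
\]
We measure the distance from $M$ to a function $\sigma$ by the \emph{discrepancy}
\begin{equation}\label{eq:D}
D(\bx,\bz,\sigma)=\int_1^\infty\big|M(L;\bx,\bz)-\sigma(L)\big|\,L^{-15/8}\dd L .
\end{equation}
Any exponent strictly between $7/4$ and $2$ would serve in place of $15/8$.

The following is the only estimate on the Gaussian $\beta$-ensemble that we need. Appendix \ref{sec:app} proves it directly from \eqref{eq:density}.

\begin{prop}\label{prop:count}
There is a constant $C$, depending only on $\beta$, such that for all $N\ge1$ and $L\ge1$,
\[
\ee\big|\N(L;\bx_N^{(0)})-\nu_N(L)\big|\le CL^{3/4}.
\]
\end{prop}

\subsection{Notation}

For finite configurations $\bx_k=(x_{k,j})_j$, the notation $\bx_k\to\mfa$ means that their lengths tend to infinity and that $x_{k,j}\to\mfa_j$ for each $j$. Constants implied by $\lesssim$ depend only on $\beta$ and $K$.

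\section{Limiting process}

This section is deterministic. We fix an infinite configuration $\mfa$ and weights $\bz\in(0,\infty)^\nn$, and write $M(L)=M(L;\mfa,\bz)$.

\subsection{Approximation}

\begin{defn}
A sequence of pairs $(\bx_k,\sigma_k)$ \emph{approximates} $(\mfa,\bz)$ if:
\begin{enumerate}
\item[(i)] the $\bx_k$ are finite configurations and $\bx_k\to\mfa$;
\item[(ii)] each $\sigma_k$ is bounded and measurable, $0\le\sigma_k\le\nu_\infty$, and $\sigma_k\to\nu_\infty$ pointwise;
\item[(iii)] $\sup_kD(\bx_k,\bz,\sigma_k)<\infty$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:approx}
Suppose that $(\bx_k,\sigma_k)$ approximates $(\mfa,\bz)$. Then $D(\mfa,\bz,\nu_\infty)<\infty$, and for every $E\in\rr\setminus\mfa$ the limit
\begin{equation}\label{eq:H}
H(E)=\lim_{k\to\infty}\bigg(\sum_j\frac{z_j}{E-x_{k,j}}+\int_0^\infty\frac{\sigma_k(L)}{L^2}\dd L\bigg)
\end{equation}
exists and does not depend on the approximating sequence. Near each point of $\rr$, the function $H$ is the sum of a continuous function and finitely many terms $z_j/(E-\mfa_j)$, which include the term with a pole at that point if there is one.
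\end{lem}

\begin{proof}
Write $M_k(L)=M(L;\bx_k,\bz)$. Given $T>0$, choose $J$ with $\mfa_J>T$. For large $k$ we have $x_{k,j}>T$ for all $j\ge J$, so only the first $J$ particles contribute to $M_k$ on $[0,T]$. Hence $M_k\to M$ boundedly on $[0,T]$, except at the points $|\mfa_j|$. Fatou's lemma gives $D(\mfa,\bz,\nu_\infty)<\infty$.

Fix $R\notin\mfa$ with $R>\max\{1,2|E|,|\mfa_1|\}$. For $x>-R$,
\[
\int_R^\infty\frac{\one_{\{|x|\le L\}}}{(L-E)^2}\dd L=\frac1{\max\{x,R\}-E}.
\]
For large $k$ we have $x_{k,1}>-R$, and so the expression under the limit in \eqref{eq:H} equals
\begin{equation}\label{eq:split}
\sum_{j:\,x_{k,j}<R}z_j\Big(\frac1{E-x_{k,j}}+\frac1{R-E}\Big)+\int_0^R\frac{\sigma_k(L)}{L^2}\dd L+\int_R^\infty\Big(\frac{\sigma_k(L)}{L^2}-\frac{M_k(L)}{(L-E)^2}\Big)\dd L .
\end{equation}
The finite sum converges as $k\to\infty$. By dominated convergence, so do the integrals over bounded intervals.

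It remains to bound the tail. For $L\ge R$ we have $L-E\ge L/2$ and $|L^{-2}-(L-E)^{-2}|\le5RL^{-3}$. Since $\sigma_k(L)\le L^{3/2}$, the last integrand in \eqref{eq:split} is at most
\begin{equation}\label{eq:dom}
4\,|M_k(L)-\sigma_k(L)|\,L^{-2}+5RL^{-3/2}
\end{equation}
in absolute value. The integral of \eqref{eq:dom} over $[T,\infty)$ is at most $4T^{-1/8}D(\bx_k,\bz,\sigma_k)+10RT^{-1/2}$, which tends to $0$ as $T\to\infty$, uniformly in $k$. The same bounds hold with $(\mfa,M,\nu_\infty)$ in place of $(\bx_k,M_k,\sigma_k)$.

Thus $H(E)$ exists and is given by \eqref{eq:split} with $(\mfa,M,\nu_\infty)$ in place of $(\bx_k,M_k,\sigma_k)$. This formula does not involve the approximating sequence. The bound \eqref{eq:dom} does not depend on $E$, so the last integral in the formula is continuous on $|E|<R/2$. As $R$ can be taken arbitrarily large, the final assertion follows.
\end{proof}

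\subsection{Existence}

We now impose a mild condition on the weights:
\begin{equation}\label{eq:weights}
Z_n:=z_1+\dots+z_n=n+o(n^{2/3}).
\end{equation}

\begin{lem}\label{lem:admissible}
Assume \eqref{eq:weights} and $D(\mfa,\bz,\nu_\infty)<\infty$. Then $(\mfa,\bz)$ is admissible, and $F=H$.
\end{lem}

\begin{proof}
Take $\bx_n=(\mfa_1,\dots,\mfa_n)$ and $\sigma_n=\min\{\nu_\infty,Z_n\}$. Once $\mfa_n\ge|\mfa_1|$, we have
\[
M(L;\bx_n,\bz)=\min\{M(L),Z_n\},
\]
as one sees by considering $L<\mfa_n$ and $L\ge\mfa_n$ separately. Taking the minimum with $Z_n$ is a contraction, so $D(\bx_n,\bz,\sigma_n)\le D(\mfa,\bz,\nu_\infty)$. Hence $(\bx_n,\sigma_n)$ approximates $(\mfa,\bz)$.

By \eqref{eq:ct2}, the counterterm in \eqref{eq:H} is $(12Z_n/\pi^2)^{1/3}$, while the one in \eqref{eq:F} is $(12n/\pi^2)^{1/3}$. Their difference tends to $0$, because $|Z_n^{1/3}-n^{1/3}|\le|Z_n-n|\,n^{-2/3}$. By Lemma \ref{lem:approx}, $F$ exists and equals $H$. It is therefore continuous off $\mfa$ and has the required one-sided limits at each $\mfa_j$.

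If $E<E'$ lie in the same component of $\rr\setminus\mfa$, then \eqref{eq:F} gives
\[
F(E)-F(E')=\sum_{j=1}^\infty z_j\Big(\frac1{\mfa_j-E'}-\frac1{\mfa_j-E}\Big).
\]
Every term is positive, so $F$ is strictly decreasing there. Finally, fix $E'<\mfa_1$ and let $E\downarrow-\infty$. By monotone convergence the right side tends to $\sum_jz_j/(\mfa_j-E')$. This series diverges, since the counterterm in \eqref{eq:F} tends to infinity and $F(E')$ is finite. Hence $F(E)\to+\infty$.
\end{proof}

\section{Pre-limiting process}

Our first lemma, which is again deterministic, passes convergence from one level to the next.

\begin{lem}\label{lem:step}
Let $N\to\infty$ through an infinite set of integers. Let $\bx_N$ be finite configurations converging to a configuration $\mfa$, let $\bz$ satisfy \eqref{eq:weights}, and suppose that $\sup_ND(\bx_N,\bz,\nu_N)<\infty$. Then $(\mfa,\bz)$ is admissible, and for all $g,\alpha\in\rr$,
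\[
\Phi_N(\bx_N,\bz,g,\alpha)\to\Phi(\mfa,\bz,\alpha).
\]
The limit is again a configuration.
\end{lem}

\begin{proof}
The pairs $(\bx_N,\nu_N)$ approximate $(\mfa,\bz)$. By Lemmas \ref{lem:approx} and \ref{lem:admissible}, $(\mfa,\bz)$ is admissible. By the same lemmas and \eqref{eq:ct1}, $F_N(E)\to F(E)$ for every $E\notin\mfa$.

Let $\mfb=\Phi(\mfa,\bz,\alpha)$, which is a configuration because it interlaces $\mfa$. Fix $j\ge1$ and choose
\[
\mfa_{j-1}<E<\mfb_j<E'<\mfa_j,
\]
so that $F(E)>\alpha>F(E')$. For large $N$ we then have $x_{N,j-1}<E<E'<x_{N,j}$, where $x_{N,0}=-\infty$, and $F_N(E)>\alpha>F_N(E')$. So the $j$th solution of $F_N=\alpha$ lies in $(E,E')$. Since $E$ and $E'$ can be taken arbitrarily close to $\mfb_j$, the lemma follows.
\end{proof}

The second lemma bounds the discrepancy of every level of \eqref{eq:levels} in mean.

\begin{lem}\label{lem:mean}
For all $N\ge1$ and $1\le i\le K$ we have $\ee\,D(\bx_N^{(i-1)},\bz^{(i)},\nu_N)\lesssim1$.
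\end{lem}

\begin{proof}
Let $L\ge1$, and write $\N=\N(L;\bx_N^{(i-1)})$ and $M=M(L;\bx_N^{(i-1)},\bz^{(i)})$. The numbers of points that two interlacing configurations place in an interval differ by at most one. Proposition \ref{prop:count} therefore gives
\[
\ee|\N-\nu_N(L)|\lesssim L^{3/4},\qquad\text{and hence}\qquad\ee\,\N\lesssim L^{3/2}.
\]
The weights $\bz^{(i)}$ are independent of $\bx_N^{(i-1)}$. Given that configuration, $M$ has mean $\N$ and variance $2\N/\beta$, so
\[
\ee|M-\N|\le(2\,\ee\,\N/\beta)^{1/2}\lesssim L^{3/4}.
\]
Thus $\ee|M-\nu_N(L)|\lesssim L^{3/4}$, and the expectation of \eqref{eq:D} is $\lesssim\int_1^\infty L^{-9/8}\dd L=8$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist} and Theorem \ref{thm:main}}\label{sec:proof}

Fix $K$. Pad $\bx_N^{(0)}$ with zeros and apply Skorokhod's representation theorem in $\rr^\nn$. We may then assume that $\bx_N^{(0)}\to\mfa^{(0)}$ almost surely. Take the $\bz^{(i)}$ and $g_i$ independent of this whole family, and use the same ones for every $N$ and for the limit. By the law of the iterated logarithm, each $\bz^{(i)}$ satisfies \eqref{eq:weights} almost surely. Put
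\[
\Xi_N=\sum_{i=1}^KD(\bx_N^{(i-1)},\bz^{(i)},\nu_N).
\]
By Lemma \ref{lem:mean}, $\ee\,\Xi_N\le C$ with $C$ independent of $N$.

Applying Lemma \ref{lem:step} for $i=1,\dots,K$ in turn, we obtain the following statement for every outcome outside a single null set.
\begin{quote}
$(*)$ If $\Xi_N$ is bounded along an infinite set $S$ of integers, then for $1\le i\le K$ the pair $(\mfa^{(i-1)},\bz^{(i)})$ is admissible and $\bx_N^{(i)}\to\mfa^{(i)}$ along $S$.
\end{quote}
Since Lemma \ref{lem:step} is deterministic, $S$ may depend on the outcome. By Fatou's lemma, $\liminf_N\Xi_N<\infty$ almost surely, so such a set exists. As $K$ was arbitrary, this proves Proposition \ref{prop:exist}.

Now fix $J\ge1$, and for $N\ge J$ let
\[
\delta_N=\min\Big\{1,\ \max_{0\le i\le K,\ 1\le j\le J}\big|x^{(i)}_{N,j}-\mfa^{(i)}_j\big|\Big\}.
\]
For each $T>0$ we have $\delta_N\one_{\{\Xi_N\le T\}}\to0$ almost surely. Indeed, this is trivial if $S=\{N:\Xi_N\le T\}$ is finite, and follows from $(*)$ otherwise. Bounded convergence and Markov's inequality give
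\[
\limsup_{N\to\infty}\ee\,\delta_N\le\sup_N\pp[\Xi_N>T]\le C/T .
\]
Letting $T\to\infty$, we see that $\delta_N\to0$ in probability. This proves Theorem \ref{thm:main}. \qed

\appendix

\section{Estimates on the counting function}\label{sec:app}

Let $x_1,\dots,x_N$ be the points of $\bx_N^{(0)}$. For a bounded function $f$, and for $w$ in the upper half-plane, set
\[
\LL(f)=\sum_jf(x_j)-\int f(x)\rho_N(x)\dd x,\qquad P_w(x)=\frac{(\im w)^2}{|x-w|^2}.
\]

\subsection{The loop equation}

\begin{lem}\label{lem:loop}
Let $\kappa=1+4/\beta^2$. For all $N\ge1$ and all $w$ with $\im w>0$, we have $\ee|\LL(P_w)|\le\sqrt\kappa$.
\end{lem}

\begin{proof}
Real affine changes of variable permute the functions $P_w$. We may therefore work with the unscaled, unordered particles $\lambda_j$, whose density on $\rr^N$ is proportional to \eqref{eq:density}. Put $\eta=\im w$ and
\[
r_j=\frac1{\lambda_j-w},\qquad s=\sum_jr_j,\qquad m=\frac1{2\pi}\int_{-2\sqrt N}^{2\sqrt N}\frac{\sqrt{4N-\lambda^2}}{\lambda-w}\dd\lambda,\qquad\Delta=s-m.
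\]
Let $X=\eta\im s=\eta^2\sum_j|r_j|^2$ and $\mu=\eta\im m>0$. Our task is to bound the mean of $Y=|X-\mu|$. All of these variables are bounded, since $|r_j|\le1/\eta$.

Because $\beta>0$, the function $p$ is absolutely continuous in each variable and its partial derivatives are integrable. Integration by parts gives
\begin{equation}\label{eq:ibp}
\sum_j\ee\big[\partial_j(r_j\bar\Delta)+r_j\bar\Delta\,\partial_j\log p\big]=0 .
\end{equation}
Here $\partial_j(r_j\bar\Delta)=-r_j^2\bar\Delta-r_j\bar r_j^{\,2}$. From $(r_j-r_k)/(\lambda_j-\lambda_k)=-r_jr_k$ and $\lambda_jr_j=1+wr_j$ we also get
\[
\sum_jr_j\,\partial_j\log p=\beta\sum_{j<k}\frac{r_j-r_k}{\lambda_j-\lambda_k}-\frac\beta2\sum_j\lambda_jr_j=-\frac\beta2\Big(s^2+ws+N-\sum_jr_j^2\Big).
\]
The semicircle transform satisfies $m^2+wm+N=0$, so $s^2+ws+N=\Delta\,(s+m+w)$. Thus \eqref{eq:ibp} reads
\begin{equation}\label{eq:loop}
\ee\big[|\Delta|^2(s+m+w)\big]=\Big(1-\frac2\beta\Big)\ee\Big[\bar\Delta\sum_jr_j^2\Big]-\frac2\beta\,\ee\Big[\sum_jr_j\bar r_j^{\,2}\Big].
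\end{equation}

The numbers $s$, $m$ and $w$ all have positive imaginary part. Multiply \eqref{eq:loop} by $\eta^3$, take imaginary parts, and discard the contribution of $w$ on the left. On the right use $\sum_j|r_j|^2=X/\eta^2$ and $\sum_j|r_j|^3\le X/\eta^3$. With $U=\eta|\Delta|$, we obtain
\[
\ee\big[(X+\mu)U^2\big]\le\ee\Big[X\Big(\Big|1-\frac2\beta\Big|\,U+\frac2\beta\Big)\Big]\le\frac12\,\ee\big[X(U^2+\kappa)\big].
\]
The last step is $ab\le(a^2+b^2)/2$, together with $(1-2/\beta)^2+4/\beta=\kappa$. Rearranging gives
\[
\ee[(X+2\mu)U^2]\le\kappa\,\ee X.
\]
Now $Y\le U$ and $X\le\mu+Y\le X+2\mu$. Since $y\mapsto(\mu+y)y^2$ is convex on $[0,\infty)$, Jensen's inequality yields
\[
(\mu+\ee Y)(\ee Y)^2\le\ee\big[(\mu+Y)Y^2\big]\le\kappa\,(\mu+\ee Y).
\]
Dividing by $\mu+\ee Y$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

Averaging $P_w$ over the upper half of the circle $|w|=L$ gives
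\begin{equation}\label{eq:circle}
\psi_L(x):=\min\Big\{1,\frac{L^2}{x^2}\Big\}=\frac2\pi\int_0^\pi P_{L\e^{\ii\theta}}(x)\dd\theta .
\end{equation}
To check this, put $t=x/L$, so that the integrand is $\sin^2\theta/(1-2t\cos\theta+t^2)$. For $|t|<1$ it equals $\sin\theta\sum_{k\ge0}t^k\sin((k+1)\theta)$, whose integral is $\pi/2$. The case $|t|>1$ follows by replacing $t$ with $1/t$, and the case $|t|=1$ by continuity.

By \eqref{eq:circle} and Lemma \ref{lem:loop}, $\ee|\LL(\psi_L)|\le2\sqrt\kappa$ for every $L>0$. For $0<u<v$, the function
\[
\chi_{u,v}=\frac{v^2\psi_u-u^2\psi_v}{v^2-u^2}
\]
equals $1$ on $|x|\le u$, vanishes on $|x|\ge v$, and takes values in $[0,1]$ in between. Moreover,
\[
\ee|\LL(\chi_{u,v})|\le2\sqrt\kappa\,\frac{v^2+u^2}{v^2-u^2}\le2\sqrt\kappa\,\frac{v+u}{v-u}.
\]

Let $L\ge1$ and $0<h\le L/2$. Then $\chi_{L-h,L}\le\one_{[-L,L]}\le\chi_{L,L+h}$, and therefore
\[
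\big|\N(L;\bx_N^{(0)})-\nu_N(L)\big|\le|\LL(\chi_{L-h,L})|+|\LL(\chi_{L,L+h})|+\int_{L-h}^{L+h}\rho_N(x)\dd x .
\]
The expectation of the right side is $\lesssim L/h+hL^{1/2}$. Choosing $h=L^{1/4}/2$ gives the claim. \qed

\begin{thebibliography}{99}

\bibitem{AW}
M.~Aizenman and S.~Warzel.
On the ubiquity of the Cauchy distribution in spectral problems.
\emph{Probab. Theory Related Fields}, 163:61--87, 2015.

\bibitem{BBP}
J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e.
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.}, 33:1643--1697, 2005.

\bibitem{BW}
Z.~Bao and D.~Wang.
Eigenvector distribution in the critical regime of BBP transition.
\emph{Probab. Theory Related Fields}, 182:399--479, 2022.

\bibitem{BWZ}
Z.~Bao, D.~Wang, and Y.~Zhu.
Eigenvector distribution of random matrices under critical finite-rank deformations.
Preprint, arXiv:2605.30779, 2026.

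\bibitem{BV1}
A.~Bloemendal and B.~Vir\'ag.
Limits of spiked random matrices I.
\emph{Probab. Theory Related Fields}, 156:795--825, 2013.

\bibitem{BV2}
A.~Bloemendal and B.~Vir\'ag.
Limits of spiked random matrices II.
\emph{Ann. Probab.}, 44:2726--2769, 2016.

\bibitem{BEY}
P.~Bourgade, L.~Erd\H{o}s, and H.-T.~Yau.
Edge universality of beta ensembles.
\emph{Comm. Math. Phys.}, 332:261--353, 2014.

\bibitem{BH}
P.~Bourgade and J.~Huang.
Loop equations characterize random matrix statistics.
Preprint, arXiv:2607.07617, 2026.

\bibitem{BMP}
P.~Bourgade, K.~Mody, and M.~Pain.
Optimal local law and central limit theorem for $\beta$-ensembles.
\emph{Comm. Math. Phys.}, 390:1017--1079, 2022.

\bibitem{BSZ}
P.~Bourgade, M.~Sodin, and O.~Zeitouni.
The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process.
Preprint, arXiv:2611.12602, 2026.

\bibitem{BGS}
A.~Bykhovskaya, V.~Gorin, and S.~Sodin.
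How weak are weak factors? Uniform inference for signal strength in signal plus noise models.
Preprint, arXiv:2507.18554, 2025.

\bibitem{CMS}
C.~Cacciapuoti, A.~Maltsev, and B.~Schlein.
Bounds for the Stieltjes transform and the density of states of Wigner matrices.
\emph{Probab. Theory Related Fields}, 163:1--59, 2015.

\bibitem{GT}
F.~G\"otze and A.~Tikhomirov.
Optimal bounds for convergence of expected spectral distributions to the semi-circular law.
\emph{Probab. Theory Related Fields}, 165:163--233, 2016.

\bibitem{Joh}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.}, 91:151--204, 1998.

\bibitem{LS}
B.~Landon and T.~Stojimirovic.
Multilevel limits of spiked random matrix corners processes.
Preprint, arXiv:2608.01531, 2026.

\bibitem{NV}
J.~Najnudel and B.~Vir\'ag.
The bead process for beta ensembles.
\emph{Probab. Theory Related Fields}, 179:589--647, 2021.

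\bibitem{Peche}
S.~P\'ech\'e.
The largest eigenvalue of small rank perturbations of Hermitian random matrices.
\emph{Probab. Theory Related Fields}, 134:127--173, 2006.

\bibitem{Pleijel}
\AA.~Pleijel.
On a theorem by P.~Malliavin.
\emph{Israel J. Math.}, 1:166--168, 1963.

\bibitem{RRV}
J.~Ram\'irez, B.~Rider, and B.~Vir\'ag.
Beta ensembles, stochastic Airy spectrum, and a diffusion.
\emph{J. Amer. Math. Soc.}, 24:919--944, 2011.

\end{thebibliography}

\end{document}
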